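\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Eul}{Eul}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
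\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rnz}{\R\setminus\{0\}}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}
\newcommand{\Ru}{R^g_{\varphi,\nabla^F}}
\newcommand{\RX}{R^g_{X}}

\begin{document}

\title{The equivariant Fried conjecture for noncompact groups with a Killing symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Saratchandran expressed their equivariant Ruelle $\zeta$-function in terms of a distributional trace, and asked when its value at zero is the square of equivariant analytic torsion. We consider proper, cocompact actions that commute with a nowhere vanishing Killing field. For the flow of this field, we show that the $\zeta$-function is an adiabatic limit of regularised determinants of Laplacians. This needs no nondegeneracy condition, and allows conjugacy classes of exponential growth. For compact conjugacy classes, we then treat every nondegenerate flow that commutes with the field. The equivariant Fried conjecture always holds if the field generates a proper action by $\R$. For circle actions of determinant class it holds up to an explicit defect. We also prove the conjecture in several cases for noncompact conjugacy classes, and for open sets of flows without continuous symmetries on coverings of Seifert manifolds.
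\end{abstract}

\tableofcontents

\section{Introduction}

The equivariant Fried conjecture compares a weighted count of flow curves that close up under a group element with a spectral invariant attached to that element. For noncompact groups, it has been verified for a few flows of a very rigid kind. In this paper we prove it, or compute exactly how it fails, for classes of flows whose dynamics is arbitrary in all directions but one.

\subsection*{Background and motivation}

Fried \cite{Fried87} proposed that, for suitable flows on a compact manifold, the value at zero of the Ruelle dynamical $\zeta$-function is the Ray--Singer analytic torsion \cite{RS71} of an acyclic flat vector bundle. This is not true for all flows; see \cite{BL26} for recent counterexamples.

Hochs and Saratchandran \cite{HS22, HS23} extended both invariants to the following setting. A unimodular, locally compact group $G$ acts properly and cocompactly on a manifold $M$, commuting with a flow $\varphi$ and preserving a flat bundle $(F,\nabla^F)$. For $g\in G$, their $\zeta$-function $\Ru$ counts flow curves $\gamma$ with $\gamma(t)=g\gamma(0)$. Their main result about it, Theorem 3.4 in \cite{HS23}, is the formula
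\begin{equation}\label{eq HS}
\log \Ru(\sigma)=-\int_{\Rnz}\Tr_g^{\flat}\bigl((-1)^NN\Phi_t^*\bigr)\frac{e^{-\sigma|t|}}{|t|}\,dt .
\end{equation}
Here $\Phi$ is the lift of $\varphi$ to $F$-valued forms, $N$ is the number operator, and $\Tr_g^\flat$ is a distributional trace. It is assumed that $\varphi$ is $g$-nondegenerate, that its $g$-periods form a countable set, and that one of the two sides converges.

The right hand side of \eqref{eq HS} looks like the heat kernel integral that defines the equivariant analytic torsion $T_g(\nabla^F)$. This led to Question 2.12 in \cite{HS23}: if $\dim(M)$ is odd and the Laplacian $\Delta_F$ has trivial $L^2$-kernel, when does $\Ru$ converge, continue to zero, and satisfy
\begin{equation}\label{eq Fried}
\Ru(0)=T_g(\nabla^F)^2\,?
\end{equation}
In \cite{HS23}, this equality is checked for the line, the circle and certain discrete groups of Euclidean motions. Hochs and Pirie \cite{HP25} proved it for suspension flows of equivariant isometries, when $G$ is compact, when $g$ has compact centraliser and closed conjugacy class, and when $G$ is discrete and $g=e$. We know of no other positive results on \eqref{eq Fried} for noncompact groups. In all of these cases, the flow commutes with a parallel vector field, so that the Laplacian splits.

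\subsection*{Results}

We assume that $M$ has a $G$-invariant Killing field $X$ without zeroes. It need not be parallel. We may suppose that it generates a proper action by $A=\R$ or $A=\R/\Z$. Let $Z$ be the centraliser of $g$. We impose a growth condition on $g$, which holds for example if $G/Z$ is compact, and for all elements of all discrete groups if $A=\R/\Z$.

Our first result turns the resemblance between \eqref{eq HS} and analytic torsion into an equality, and removes the nondegeneracy condition for the flow of $X$. We define a function $\RX$ that equals the Ruelle $\zeta$-function of this flow whenever the flow is $g$-nondegenerate. Let $\Delta_\eps$ be the Laplacian for the metric in which the directions orthogonal to $X$ are stretched by a factor $1/\eps$. Theorem \ref{thm det} states that for all $\sigma>0$,
\begin{equation}\label{eq det intro}
\log\RX(\sigma)=c_0\sigma-\lim_{\eps\downarrow0}\Reg\int_0^\infty\Tr_g\bigl((-1)^NNe^{-t(\Delta_\eps+\sigma^2)}\bigr)\frac{dt}{t},
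\end{equation}
where $c_0$ is an Euler characteristic of the fixed point set of $g$. No condition on the kernel or the spectrum of the Laplacian is needed.

We then obtain the following answers to the question above. In the first two, $\varphi$ is any $g$-nondegenerate flow that commutes with $X$. Convergence and continuation of $\Ru$ are part of the conclusions.
\begin{enumerate}
\item Suppose that $G/Z$ is compact (Theorem \ref{thm cpt}). If $A=\R$, then \eqref{eq Fried} holds with no further hypothesis. If $A=\R/\Z$ and $\Delta_F$ is injective and of determinant class, then
\[
\log\Ru(0)=2\log T_g(\nabla^F)+D_g(\varphi),
\]
for an explicit sum $D_g(\varphi)$ over periodic flow curves. It follows that \eqref{eq Fried} holds for all nondegenerate flows if the centre of $G$ contains a closed copy of $\R$, and for all nondegenerate isometric flows under the condition on $\Delta_F$ just mentioned.
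\item For noncompact $G/Z$, we prove \eqref{eq Fried} if $A=\R$ and $X$ is parallel, and if $A=\R/\Z$ and the holonomy of $F$ along the circle action has no fixed vectors (Theorem \ref{thm noncpt}). In the second case the metric is arbitrary if the conjugacy class grows subexponentially, and has to be stretched enough otherwise.
\item On coverings of Seifert manifolds, the flow does not have to commute with $X$ (Theorem \ref{thm open}). For example, \eqref{eq Fried} holds for the nontrivial central elements of the fundamental group of the unit tangent bundle of a hyperbolic surface, and all nondegenerate flows directed by an explicit open cone field.
\end{enumerate}
The examples in Subsection \ref{sec ex} show that $D_g(\varphi)$ can be any real number, that compactness of $G/Z$ cannot be omitted in the circle case of the first point, and that some relation between $\varphi$ and $X$ is necessary.

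One case remains open. If $A=\R$, the field $X$ is not parallel and $G/Z$ is noncompact, then we do not know if $T_g(\nabla^F)$ converges. There we only prove \eqref{eq Fried} with the torsion replaced by the limit as $\sigma\downarrow 0$ of the adiabatic limit in \eqref{eq det intro}. We also do not recover the result in \cite{HP25} on compact centralisers.

\subsection*{Related work}

On compact manifolds, the link between torsion and circle actions is classical. Fried \cite{Fried87} treated Seifert flows using the Fuller index \cite{Fuller67}. Lott \cite{Lott94} and Bunke \cite{Bunke99} studied equivariant torsion for compact Lie groups, and Bunke expressed it in terms of one-dimensional orbits. Rumin and Seshadri \cite{RuS12} and Rumin \cite{Rumin24} wrote the heat trace of the contact complex of a CR Seifert manifold as a Gaussian sum over closed orbits, much like \eqref{eq T0} below. The special role of holonomy with eigenvalue $1$ also appears in work of Shen and Yu \cite{SY21}. Li \cite{Li26} uses characteristic numbers of degenerate fixed point sets to define a $\zeta$-function for equivariant $\eta$-invariants. For infinite groups, there are results on $L^2$-torsion of circle actions in Chapter 3 of \cite{Lueck02}, and on delocalised torsion of mapping tori in \cite{Lott99}.

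Our methods have well-known sources. Adiabatic limits of torsion on compact fibrations were studied in \cite{DM12, Ma02}. The cancellation argument in Proposition \ref{prop local} follows Patodi \cite{Patodi71}, in the form given to it in \cite{BGV, BZ92}. Lemma \ref{lem invariant} is in the spirit of \cite{GS91} and Chapter 2 of \cite{Lueck02}. What makes noncompact conjugacy classes accessible is the factorisation \eqref{eq factor}. It shows that the growth of the conjugacy class costs only a factor $e^{C\eps^2t}$ in the heat trace.

\section{Preliminaries and results}

\subsection{The Ruelle $\zeta$-function and analytic torsion}

Throughout, $M$ is a connected, oriented manifold of odd dimension $n$. The unimodular, locally compact group $G$ acts on it properly and cocompactly, preserving the orientation. The bundle $F\to M$ is Hermitian and $G$-equivariant, with a flat, Hermitian, $G$-invariant connection $\nabla^F$. All Riemannian metrics are $G$-invariant. So they have bounded geometry, and any two are bi-Lipschitz equivalent. The letters $c$ and $C$ denote positive constants, which may change from line to line.

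We fix $g\in G$ with unimodular centraliser $Z$, and compatible invariant measures on $G$, $Z$ and $G/Z$. Let $\chi,\chi_Z\geq0$ be smooth functions on $M$ with $\int_G\chi(xm)\,dx=1=\int_Z\chi_Z(zm)\,dz$ for all $m$, whose supports map properly to $G\backslash M$ and $Z\backslash M$, respectively. If $\nu$ is a $Z$-invariant measure on $M$, then
\begin{equation}\label{eq unfold}
\int_{G/Z}\int_M\chi(xm)\,d\nu(m)\,d(xZ)=\int_M\chi_Z\,d\nu .
\end{equation}
To see this, insert $\int_Z\chi_Z(z^{-1}m)\,dz$ on the left and substitute $zm$ for $m$. In particular, the right hand side does not depend on $\chi_Z$. By \eqref{eq unfold}, the $g$-trace \cite{HS22} of a $G$-equivariant operator $T$ with a smooth kernel is
\[
\Tr_g(T)=\int_M\chi_Z(m)\tr\bigl((gT)(m,m)\bigr)\,dm,
\]
where $(gT)(m,m')$ is the kernel of $g\circ T$.

Let $\varphi$ be the flow of a $G$-invariant vector field $u$ without zeroes. Let $L_g(\varphi)$ be the set of $t\neq0$ such that $\varphi_t(m)=gm$ for some $m$, and $\Gamma_t^g(\varphi)$ the set of flow curves $\gamma$ through such points $m$, up to time shifts. We write $P^g_\gamma$ for the map on $T_mM/\R u(m)$ induced by $T_m(g^{-1}\varphi_t)$. We write $\rho_g(\gamma)\in\End(F_m)$ for parallel transport along $\gamma$ to $\varphi_{-t}(m)$, followed by $g$. The flow is \emph{$g$-nondegenerate} if all maps $1-P^g_\gamma$ are invertible. Then, by Definition 2.7 and Lemma 3.7 in \cite{HS23},
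\begin{multline}\label{eq def R}
\log\Ru(\sigma)=\lim_{r\to\infty}\int_{G/Z}\sum_{t\in L_g(\varphi)\cap[-r,r]}\frac{e^{-|t|\sigma}}{|t|}\\
\cdot\sum_{\gamma\in\Gamma^g_t(\varphi)}\sgn\det(1-P^g_\gamma)\tr(\rho_g(\gamma))\int_{I_\gamma}\chi(x\gamma(s))\,ds\,d(xZ),
\end{multline}
where the interval $I_\gamma$ parametrises the image of $\gamma$ once. We call a holomorphic function on the half-plane $\Real(\sigma)>0$ \emph{regular at zero} if it continues holomorphically to a neighbourhood of zero. This is the right notion here, as in \cite{HP25}: already for the circle acting on itself, $\Ru$ can have branch points on the imaginary axis.

For a function $\phi$ on $(0,\infty)$, we write
\[
\Reg\int_0^\infty\phi(t)\frac{dt}{t}:=\left.\frac{d}{dz}\right|_{z=0}\frac1{\Gamma(z)}\int_0^1t^{z-1}\phi(t)\,dt+\int_1^\infty\phi(t)\frac{dt}{t},
\]
using meromorphic continuation in $z$. If $\phi(t)=at^{-1/2}+O(t^{1/2})$ as $t\downarrow0$, then the first term is
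\begin{equation}\label{eq reg}
-2a+\int_0^1\bigl(\phi(t)-at^{-1/2}\bigr)\frac{dt}{t}.
\end{equation}
Given a Riemannian metric and $\sigma\geq0$, we set
\begin{equation}\label{eq def T}
2\log T_g(\nabla^F,\sigma):=-\Reg\int_0^\infty e^{-\sigma^2t}\Tr_g\bigl((-1)^NNe^{-t\Delta_F}\bigr)\frac{dt}{t}.
\end{equation}
If the $L^2$-kernel of $\Delta_F$ is trivial, then $T_g(\nabla^F):=T_g(\nabla^F,0)$ is the equivariant analytic torsion of \cite{HS22}.

\subsection{Killing symmetries}

\begin{definition}
A \emph{Killing symmetry} is a $G$-invariant vector field $X$ without zeroes, which is Killing for some Riemannian metric, and whose flow $\xi$ is a proper action by $A=\R$ or an action by $A=\R/\Z$.
\end{definition}

\begin{remark}\label{rem torus}
Let $X_0$ be any $G$-invariant Killing field without zeroes. Its flow is either closed in the isometry group and isomorphic to $\R$, and then acts properly, or its closure is a torus. In the second case, $X_0$ is a uniform limit of rational elements of the Lie algebra of this torus. By cocompactness, these eventually have no zeroes, and then they have multiples that are Killing symmetries. They commute with every flow that commutes with $X_0$.
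\end{remark}

From now on, we fix a Killing symmetry $X$. After a conformal change, $X$ is Killing of length $1$ for a metric $h_1$, whose distance function we denote by $d$. Let $\alpha$ be the one-form dual to $X$, and $H=\ker(\alpha)$. For $0<\eps\leq1$, we set
\[
h_\eps:=\alpha^2+\eps^{-2}h_1|_H .
\]
Locally, $H$ is the pullback of the tangent bundle of the quotient of $M$ by $\xi$. Let $\nabla^H$ be the pullback of the Levi-Civita connection of that quotient.

Consider the $Z$-invariant function $\delta(m,s):=d(\xi_s(m),gm)$ on $M\times A$.

\begin{definition}
The element $g$ is \emph{admissible} if $\delta$ is proper on $(Z\backslash M)\times A$, and
\begin{equation}\label{eq growth}
\int_A\int_M\chi_Z(m)1_{\{\delta(m,s)\leq r\}}\,dm\,ds\leq Ce^{Cr}\qquad(r\geq0).
\end{equation}
It has \emph{subexponential growth} if, moreover, the left hand side is $O(e^{\eta r})$ for all $\eta>0$.
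\end{definition}

\begin{lemma}\label{lem adm}
The element $g$ is admissible in each of the following cases:
\begin{itemize}
\item[(a)] $G/Z$ is compact;
\item[(b)] $G$ is discrete and $A=\R/\Z$;
\item[(c)] $G$ is discrete, $A=\R$, a central element $z\in G$ acts as $\xi_a$ for some $a>0$, and $g$ is not conjugate to $gz^j$ for any $j\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), the space $Z\backslash M$ is compact, so we may suppose that $A=\R$. Then $\delta(m,s)\geq d(\xi_s(m),m)-C$, which is proper. The points $\xi_j(m)$, for $j\in\Z$, are separated uniformly in $m$. So at most $Ce^{Cr}$ of them lie in a ball of radius $r$.

In case (c), let $m$ range over the support of $\chi$, let $x\in G$, and let $s\in[ja,(j+1)a]$ for $j\in\Z$. If $\delta(x^{-1}m,s)\leq r$, then $z^{-j}xgx^{-1}$ moves $m$ by at most $r+a$. At most $Ce^{Cr}$ elements of $G$ do this for some such $m$, and the map $(j,xZ)\mapsto z^{-j}xgx^{-1}$ is injective. This gives properness and, by \eqref{eq unfold}, the bound \eqref{eq growth}. Case (b) is the same with $j=0$ and $a=1$.
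\end{proof}

We assume from now on that $g$ is admissible. For $l\in\R$, let
\[
M_l:=\{m\in M;\ \xi_l(m)=gm\},\qquad\Lambda:=\{l\in\R;\ M_l\neq\emptyset\}.
\]
As the fixed point set of the orientation-preserving isometry $\gamma_l:=g^{-1}\xi_l$, the set $M_l$ is a totally geodesic submanifold with odd-dimensional components. It is tangent to $X$, and $Z\backslash M_l$ is compact. We write $H_l:=H\cap TM_l$.

Let $m\in M_l$. In the chart $(y,s)\mapsto\xi_s(\exp_m(y))$, with $y\in H_m$, the map $\gamma_{l+r}$ is $(y,s)\mapsto(T_m\gamma_l(y),s+r)$. It has no fixed points near $m$ for small $r\neq0$. As $\delta$ is proper, it follows that $\Lambda$ is finite if $A=\R$, and finite modulo $\Z$ if $A=\R/\Z$.

For $m\in M_l$, let $\rho_l(m)\in\End(F_m)$ be parallel transport along $\xi$ to $\xi_{-l}(m)$, followed by $g$. Since $\nabla^F$ is flat, $\tr(\rho_l)$ is locally constant on $M_l$. Let $e(H_l)$ be the Euler form of $\nabla^H$ on $H_l$, so that $\alpha\wedge e(H_l)$ is a density on $M_l$.

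\begin{definition}\label{def RX}
For $l\in\R$ and $\Real(\sigma)>0$, we set
\[
c_l:=\int_{M_l}\chi_Z\tr(\rho_l)\,\alpha\wedge e(H_l),\qquad
\log\RX(\sigma):=\sum_{l\in\Lambda\setminus\{0\}}c_l\frac{e^{-|l|\sigma}}{|l|}.
\]
\end{definition}

If $A=\R/\Z$, let $\hol\in\End(F)$ be parallel transport along the loops $s\mapsto\xi_{-s}(m)$, $0\leq s\leq1$. This endomorphism is unitary, parallel and $G$-invariant, and $\rho_{l+1}=\rho_l\hol$. So the numbers $c_l$ are bounded, and the series above converges. Let $\Pi$ be the orthogonal projection onto $\ker(\hol-1)$.

Now suppose that $\varphi$ is $g$-nondegenerate and commutes with $\xi$. For $l\in\Lambda\setminus\{0\}$, let
\[
C_l:=\{m\in M_l;\ u(m)\in\R X(m)\},\qquad f:=\alpha(u).
\]
We will see in Lemma \ref{lem curves} that $C_l$ is a discrete union of flow curves $\gamma\in\Gamma^g_{l/f}(\varphi)$. Let $\ind_l$ be the function on $C_l$ equal to $\sgn\det(1-P^g_\gamma)$ on such a curve. If $A=\R/\Z$, we define
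\begin{equation}\label{eq defect}
\begin{split}
D_g(\varphi)&:=2\sum_{l\in\Lambda\cap(0,1]}\int_{C_l}\chi_Z\ind_l\tr(\rho_l\Pi)\log|f|\;|\alpha|,\\
\mu&:=\sum_{l\in\Lambda\cap(0,1]}\int_{M_l}\chi_Z\tr(\rho_l\Pi)\,\alpha\wedge e(H_l).
\end{split}
\end{equation}
If $A=\R$, we set both numbers equal to zero.

\subsection{Statements of the results}

We write $T_g^\eps(\nabla^F,\sigma)$ for \eqref{eq def T} with respect to the metric $h_\eps$.

\begin{theorem}\label{thm det}
Let $X$ be a Killing symmetry, and let $g$ be admissible. For every $\sigma>0$, the number $T_g^\eps(\nabla^F,\sigma)$ converges for small enough $\eps$, and
\[
\log\RX(\sigma)=c_0\sigma+\lim_{\eps\downarrow0}2\log T_g^\eps(\nabla^F,\sigma).
\]
If $\xi$ is $g$-nondegenerate, then $\RX=R^g_{\xi,\nabla^F}$.
\end{theorem}

For circle actions, we will use the condition
\begin{equation}\label{eq det class}
\int_1^\infty\Tr_e(e^{-t\Delta_F})\frac{dt}{t}<\infty .
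\end{equation}
It says that $\Delta_F$ has trivial $L^2$-kernel and is of determinant class. For injective $\Delta_F$, it is weaker than positivity of the Novikov--Shubin numbers.

\begin{theorem}\label{thm cpt}
Suppose that $G/Z$ is compact. Let $X$ be a Killing symmetry, and consider any Riemannian metric on $M$. If $A=\R/\Z$, suppose that \eqref{eq det class} holds. Then $\Delta_F$ has trivial $L^2$-kernel, $T_g(\nabla^F)$ converges, $\log \RX$ is regular at zero, and
\[
\log\RX(0)=2\log T_g(\nabla^F).
\]
For every $g$-nondegenerate flow $\varphi$ that commutes with $\xi$, the expression \eqref{eq def R} converges for $\Real(\sigma)>0$, is regular at zero, and satisfies
\[
\log\Ru(0)=2\log T_g(\nabla^F)+D_g(\varphi).
\]
In particular, \eqref{eq Fried} holds if $A=\R$ or $\hol-1$ is invertible.
\end{theorem}

\begin{corollary}\label{cor iso}
Suppose that $G/Z$ is compact and that $\varphi$ is $g$-nondegenerate. Then \eqref{eq Fried} holds if either
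\begin{itemize}
\item[(a)] the centre of $G$ contains a closed subgroup isomorphic to $\R$; or
\item[(b)] $\varphi$ preserves a Riemannian metric, and \eqref{eq det class} holds.
\end{itemize}
\end{corollary}

\begin{theorem}\label{thm noncpt}
Let $X$ be a Killing symmetry, let $g$ be admissible, and let $\varphi$ be a $g$-nondegenerate flow that commutes with $\xi$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $A=\R$, $d\alpha=0$, and the metric is $h_1$;
\item[(b)] $A=\R/\Z$, $\hol-1$ is invertible, and the metric is $h_\eps$ for small enough $\eps$;
\item[(c)] $A=\R/\Z$, $\hol-1$ is invertible, $g$ has subexponential growth, and the metric is arbitrary.
\end{itemize}
Then $\Delta_F$ has trivial $L^2$-kernel, $T_g(\nabla^F)$ converges, $\log\Ru$ is regular at zero, and \eqref{eq Fried} holds. The same is true for $\RX$.
\end{theorem}

\begin{remark}
The line and the circle in Section 4 of \cite{HS23} are covered by Theorem \ref{thm cpt}. The Euclidean examples in Section 5 of \cite{HS23} are covered by Theorem \ref{thm noncpt}(a) and Lemma \ref{lem adm}(c), with $X$ the unit translation along the axis of the rotation.
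\end{remark}

In our last result, $Q$ is a compact manifold with a circle action without fixed points, and $M\to Q$ is a normal covering with group $G$. The generator of the circle action lifts to a vector field $X$ on $M$, and $\xi_1$ is a central element $z\in G$. We suppose that $z$ has infinite order, so that $X$ is a Killing symmetry with $A=\R$.

\begin{theorem}\label{thm open}
In this setting, suppose that $g$ is not conjugate to $gz^j$ for any $j\neq0$. Let $\varphi$ be a $g$-nondegenerate flow. Suppose that $u$ is joined to $X$ by a smooth path of $G$-invariant vector fields without zeroes, along which the sets $L_g$ are uniformly bounded. Then $\log \Ru$ is entire, and
\[
\log\Ru(0)=\lim_{\sigma\downarrow0}\lim_{\eps\downarrow0}2\log T_g^\eps(\nabla^F,\sigma).
\]
If the conjugacy class of $g$ is finite, then \eqref{eq Fried} holds for every metric. In that case, a path as above exists if there is a function $\vartheta\in C^\infty(M)$ with bounded derivative such that $X(\vartheta)\geq c$ and $u(\vartheta)\geq c$ for some $c>0$.
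\end{theorem}

The logarithms of the $\zeta$-functions and torsions, and the numbers $c_l$, $\mu$ and $D_g(\varphi)$, are additive in $F$. So if $A=\R/\Z$, we decompose $F$ and assume in the proofs that
\begin{equation}\label{eq hol}
\hol=e^{i\theta}\quad\text{for a constant }\theta\in[0,2\pi).
\end{equation}

\section{The Ruelle $\zeta$-function of a symmetric flow}

In this section, $\varphi$ is $g$-nondegenerate and commutes with $\xi$. Then $u$ is tangent to each $M_l$. So $v:=u-fX$ restricts to a section of $H_l$ that is invariant under $Z$ and $\xi$, and whose zero set is $C_l$.

\subsection{Periodic flow curves}

\begin{lemma}\label{lem curves}
Let $m\in M$ and $t\neq0$. Then $\varphi_t(m)=gm$ if and only if $l:=f(m)t$ is nonzero and $m\in C_l$. In that case, the derivative of $v$ at $m$ is an invertible endomorphism of $(H_l)_m$, and the sign of its determinant is $\ind_l(m)$.
\end{lemma}
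\begin{proof}
Suppose that $\varphi_t(m)=gm$. The map $g^{-1}\varphi_t$ commutes with $\xi$, so its derivative at $m$ fixes $X(m)$. By nondegeneracy, $X(m)\in\R u(m)$. So $u(m)=f(m)X(m)$, with $f(m)\neq0$. By $\xi$-invariance, this relation holds with the same constant on the orbit through $m$. Hence $\varphi_t(m)=\xi_l(m)$, and $m\in C_l$. The converse follows in the same way.

The vector field $u-f(m)X$ vanishes at $m$. Let $B$ be the map induced by its linearisation on $T_mM/\R X(m)\cong H_m$. Its restriction to $(H_l)_m$ is the derivative of $v$. As $[u,X]=0$,
\[
P^g_\gamma=T_m\gamma_l\circ e^{tB},
\]
and the orthogonal map $T_m\gamma_l$ commutes with $B$. We compute the nonzero number $\det(1-P_\gamma^g)$ on the eigenspaces of $T_m\gamma_l$. A pair of conjugate non-real eigenvalues contributes a positive factor. So does the eigenvalue $-1$, because $\det(1+e^{tB})\geq0$ for every real matrix $B$. The eigenvalue $1$ contributes $\det(1-e^{tB})$ on $(H_l)_m$. Hence $B$ is invertible on this space. The sign of the last determinant is the product of the signs of $-tb$, over the real eigenvalues $b$ of $B$ on $(H_l)_m$. As $H_l$ has even rank, there is an even number of these. So this product is the sign of $\det(B)$ on $(H_l)_m$.
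\end{proof}

It follows that $C_l$ is a closed, one-dimensional submanifold. The function $f$ is nonzero, locally constant and $Z$-invariant on $C_l$, so it takes finitely many values there.

\begin{lemma}\label{lem PH}
Let $l\in\Lambda\setminus\{0\}$, and let $\phi$ be a locally constant, $Z$-invariant function on $M_l$. Then
\[
\int_{C_l}\chi_Z\,\phi\ind_l|\alpha|=\int_{M_l}\chi_Z\,\phi\;\alpha\wedge e(H_l).
\]
\end{lemma}
\begin{proof}
We adapt the proof of the Poincar\'e--Hopf theorem in Section 1.6 of \cite{BGV}. For $T\geq0$, let $e_T$ be the pullback along $Tv$ of the Mathai--Quillen Thom form of $(H_l,\nabla^H)$. Then $e_0=e(H_l)$. By Lemma \ref{lem curves}, the density $\alpha\wedge e_T$ converges weakly to the measure $\ind_l|\alpha|$ on $C_l$ as $T\to\infty$.

The transgression formula gives $\partial_Te_T=d\beta_T$, where $\beta_T$ is $Z$-invariant and is locally pulled back from the quotient by $\xi$. The form $d\alpha\wedge\beta_T$ is pulled back from that quotient too, and has degree $\dim(M_l)$. So it is zero, and $\alpha\wedge\partial_Te_T=-d(\alpha\wedge\beta_T)$.

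It remains to show that $\int\chi_Z\,d\beta=0$ for every $Z$-invariant form $\beta$ on $M_l$ of degree $\dim(M_l)-1$, twisted by the orientation bundle. Inserting $\int_Zz^*\chi_Z\,dz=1$ and substituting, we get
\[
\int\chi_Z\,d\beta=-\int d\chi_Z\wedge\beta=-\int\chi_Z\;d\Bigl(\int_Zz^*\chi_Z\,dz\Bigr)\wedge\beta=0.\qedhere
\]
\end{proof}

\subsection{Convergence and the value at zero}

\begin{proposition}\label{prop Ruelle}
The set $L_g(\varphi)$ is countable, and \eqref{eq def R} converges absolutely for $\Real(\sigma)>0$. The derivative of $\log\Ru$ extends meromorphically to $\C$. The functions
\[
\log\Ru(\sigma)+2\mu\log\sigma\qquad\text{and}\qquad\log\RX(\sigma)+2\mu\log\sigma
\]
are regular at zero, and there the first minus the second equals $D_g(\varphi)$. If $A=\R$, then they are entire. If $u=X$, then they are equal.
\end{proposition}
\begin{proof}
By Lemma \ref{lem curves}, the set $L_g(\varphi)$ consists of the values of the functions $l/f$ on the sets $C_l$, and $\rho_g(\gamma)=\rho_l$. On $C_l$, the time measure of $\varphi$ divided by $|t|$ equals $|\alpha|/|l|$. So by \eqref{eq unfold},
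\begin{equation}\label{eq R sum}
\log\Ru(\sigma)=\sum_{l\in\Lambda\setminus\{0\}}\frac1{|l|}\int_{C_l}\chi_Z\ind_l\tr(\rho_l)\,e^{-\sigma|l/f|}\,|\alpha|,
\end{equation}
where the right hand side converges absolutely. If $u=X$, then this equals $\log\RX(\sigma)$ by Lemma \ref{lem PH}. If $A=\R$, then the sum is finite, and its value at zero is $\log\RX(0)$ by the same lemma.

Suppose that $A=\R/\Z$. The sets $C_l$ and the functions $\ind_l$ only depend on $l$ modulo $\Z$. For $l\in(0,1]$, let
\[
S_l(w):=\sum_{j\in\Z,\ l+j\neq0}e^{ij\theta}\frac{e^{-w|l+j|}}{|l+j|}.
\]
By \eqref{eq hol} and \eqref{eq R sum},
\[
\begin{split}
\log\Ru(\sigma)&=\sum_{l\in\Lambda\cap(0,1]}\int_{C_l}\chi_Z\ind_l\tr(\rho_l)\,S_l(\sigma/|f|)\,|\alpha|,\\
\log\RX(\sigma)&=\sum_{l\in\Lambda\cap(0,1]}c_lS_l(\sigma).
\end{split}
\]
The function $-S_l'$ is the sum of two geometric series, with ratios $e^{\pm i\theta-w}$. So it is meromorphic on $\C$. At zero, it is holomorphic if $\theta\neq0$, and has a simple pole with residue $2$ if $\theta=0$. Hence $S_l$ is regular at zero if $\theta\neq0$, and $S_l(w)+2\log w$ is if $\theta=0$. The claims now follow from Lemma \ref{lem PH} and the equality $-2\log(\sigma/|f|)=-2\log\sigma+2\log|f|$.
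\end{proof}

\section{The adiabatic limit}

\subsection{Heat traces}

We use two standard facts. First, let $P=\nabla^*\nabla+E$ be a $G$-invariant, self-adjoint generalised Laplacian. By Kato's inequality and the Li--Yau bound \cite{LY86}, its heat kernel satisfies
\begin{equation}\label{eq Gauss}
\|e^{-tP}(m,m')\|\leq Ct^{-n/2}e^{Ct}e^{-c\,d(m,m')^2/t}\qquad(t>0),
\end{equation}
uniformly in compact families of such operators. Together with \eqref{eq growth}, this implies that the $g$-traces below converge absolutely.

Second, if $V$ is a $G$-invariant endomorphism of $\Bigwedge T^*M\otimes F$, then there is an asymptotic expansion
\begin{equation}\label{eq odd}
\Tr_g(Ve^{-t\Delta_F})\sim\sum_{j\geq0}a_jt^{j-n/2}\qquad(t\downarrow0),
\end{equation}
locally uniformly in the metric. Indeed, by \eqref{eq Gauss} and admissibility, the trace localises near the $Z$-cocompact set $M_0$. A component of dimension $k$ contributes the powers $t^{j-k/2}$, by Theorem 6.11 in \cite{BGV}, and $k$ is odd. In particular, \eqref{eq odd} has no constant term.

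\subsection{A factorisation of the heat operator}

We write $d$ also for $\nabla^F$ acting on forms, $\iota$ for contraction with $X$, $\alpha$ and $\omega$ for exterior multiplication by $\alpha$ and $d\alpha$, and $[\,\cdot\,,\cdot\,]$ for the graded commutator. Adjoints are taken with respect to $h_1$. Let $\nabla$ be the connection on $\Bigwedge T^*M\otimes F$ induced by $\nabla^H$ and $\nabla^F$ for which $\alpha$ is parallel. Then $\calL:=[d,\iota]=\nabla_X$ is skew-adjoint. It generates the unitary group
\[
(U_sw)(m)=\Xi_{-s}\,w(\xi_s(m)),
\]
where $\Xi$ is parallel transport for $\nabla$ along $\xi$.

Let $\{e_a\}$ be a local orthonormal frame of $H$, with exterior and interior multiplications $e^a$ and $\iota_a$. Set $d_H:=\sum_ae^a\nabla_{e_a}$. The orbits of $\xi$ are geodesics, so $d_H^*=-\sum_a\iota_a\nabla_{e_a}$. We have
\[
d=\alpha\calL+d_H+\omega\iota .
\]
Let $N_H:=N-\alpha\iota$. Up to a constant, $\eps^{N_H}$ is an isometry from the $L^2$-space for $h_\eps$ to the one for $h_1$. It conjugates $d$ to $\alpha\calL+\eps b_\eps$, where
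\[
b_\eps:=d_H+\eps\,\omega\iota .
\]
The operator $b_\eps$ commutes with $\calL$ and anticommutes with $\iota$. So the Laplacian of $h_\eps$ is conjugate to
\begin{equation}\label{eq Delta}
\Delta_\eps=-\calL^2+\eps^2B_\eps,\qquad B_\eps:=[b_\eps,b_\eps^*]\geq0 .
\end{equation}
For $\eps\in[0,1]$, we set
\[
P_\eps:=-\calL^2+B_\eps .
\]
This is a nonnegative generalised Laplacian for the \emph{fixed} metric $h_1$, and depends polynomially on $\eps$. It commutes with $G$, $N$ and $U_s$. Let $q_t(s):=(4\pi t)^{-1/2}e^{-s^2/4t}$. If $0<\eps\leq1/2$ and $\tau=\eps^2t$, then
\begin{equation}\label{eq factor}
e^{-t\Delta_\eps}=e^{(t-\tau)\calL^2}e^{-\tau P_\eps}=\int_\R q_{t-\tau}(s)\,U_se^{-\tau P_\eps}\,ds .
\end{equation}
We write
\[
\cT_\eps(t):=\Tr_g\bigl((-1)^NNe^{-t\Delta_\eps}\bigr),\qquad
K_{\tau,\eps}(s):=\Tr_g\bigl((-1)^NNU_se^{-\tau P_\eps}\bigr).
\]
Then
\begin{equation}\label{eq T K}
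\cT_\eps(t)=\int_\R q_{t-\tau}(s)K_{\tau,\eps}(s)\,ds\qquad(\tau=\eps^2t).
\end{equation}
If $A=\R/\Z$, then $K_{\tau,\eps}(s+1)=e^{i\theta}K_{\tau,\eps}(s)$, and integrals over $A$ will mean integrals over a period. By \eqref{eq growth} and \eqref{eq Gauss}, every $G$-invariant endomorphism $V$ satisfies
\begin{equation}\label{eq crude}
\int_A\bigl|\Tr_g(VU_se^{-\tau P_\eps})\bigr|\,ds\leq C\|V\|\tau^{-n/2}e^{C\tau}\qquad(\tau>0,\ 0\leq\eps\leq1).
\end{equation}

\subsection{A local computation}

Let $\cF^j\subset\End(\Bigwedge T^*M)$ be spanned by the products of at most $j$ exterior and interior multiplications, with $\cF^j=0$ for $j<0$. Then $[\cF^i,\cF^j]\subset\cF^{i+j-2}$, and the associated graded algebra is an exterior algebra. The supertrace $\str$ vanishes on $\cF^{2n-1}$.

\begin{lemma}\label{lem Weitz}
We have $P_\eps=(\nabla^\eps)^*\nabla^\eps+E_\eps$, where $E_\eps$ is a section of $\cF^4$, and $\nabla^\eps-\nabla$ takes values in the degree-preserving elements of $\cF^2$. Furthermore,
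\[
\nabla^0=\nabla-\tfrac12\,\alpha\otimes J,\qquad E_0=\cR+\tfrac14J^2 .
\]
Here $J=\sum_{a,b}d\alpha(e_a,e_b)e^a\iota_b$, and $\cR$ is the Weitzenb\"ock curvature term of the local quotient of $M$ by $\xi$.
\end{lemma}
\begin{proof}
The component of $[e_a,e_b]$ along $X$ is $-d\alpha(e_a,e_b)X$. So the usual Weitzenb\"ock computation gives
\[
P_0=-\calL^2+[d_H,d_H^*]=\nabla^*\nabla+J\nabla_X+\cR .
\]
The operator $\omega\iota$ and its adjoint are sections of $\cF^3$. Hence $P_\eps-P_0$ is a first order operator whose first order coefficients lie in $\cF^2$, and whose zeroth order term lies in $\cF^4$. It preserves the degree. Now complete the square.
\end{proof}

\begin{proposition}\label{prop local}
Let $r_0>0$ be small enough. For every $l\in\Lambda$, there are functions $\kappa_0(x,\eps)$ and $\kappa_1(x,\eps)$, equal to $e^{-x^2/4}$ times polynomials in $x$ with coefficients smooth in $\eps$, such that
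\begin{equation}\label{eq local}
K_{\tau,\eps}(l+r)=\tau^{-1/2}\kappa_0(r/\sqrt\tau,\eps)+\kappa_1(r/\sqrt\tau,\eps)+O(\sqrt\tau),
\end{equation}
uniformly in $|r|\leq r_0$, $0<\tau\leq1$ and $0\leq\eps\leq1$. We have
\[
\int_\R\kappa_0(x,0)\,dx=-c_l .
\]
For $\tau\leq1$, the integral of $|K_{\tau,\eps}|$ over the points of $A$ at distance at least $r_0$ from $\Lambda$ is $O(e^{-c/\tau})$, uniformly in $\eps$.
\end{proposition}
\begin{proof}
\emph{Step 1: localisation.} As $\delta$ is proper, it has a positive lower bound outside any $Z$-invariant neighbourhood of its zero set. By \eqref{eq growth} and \eqref{eq Gauss}, that region contributes $O(e^{-c/\tau})$. This is also true for fixed $s$, because $\delta$ is Lipschitz in $s$. The last claim follows.

For \eqref{eq local}, we may therefore integrate over the points $m=\exp_p(y)$ only, where $p\in M_l$, and $y$ is a small vector in the normal space $\nu_p$ to $M_l$. We may use $\chi_Z(p)$ as a cutoff function there, so that $p$ ranges over a compact set. Let $k+1$ be the dimension of $M_l$ at $p$; then $k$ is even. With $m':=\xi_r(\gamma_l(m))$, the integrand is
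\begin{equation}\label{eq integrand}
\str\bigl(N\,g\,\Xi_{-l-r}\,e^{-\tau P_\eps}(m',m)\bigr),
\end{equation}
and
\begin{equation}\label{eq dist}
d(m',m)^2=|(1-T_p\gamma_l)y|^2+r^2+O(|(y,r)|^3).
\end{equation}

\emph{Step 2: the heat coefficients.} Use normal coordinates $x$ at $m$, and trivialise the bundle by radial parallel transport for $\nabla^\eps$. By Lemma \ref{lem Weitz}, this preserves $N$ and the filtration $\cF$. Let $j(x)$ be the Jacobian of $\exp_m$. By Theorems 2.26 and 2.30 in \cite{BGV},
\[
e^{-\tau P_\eps}(\exp_m(x),m)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}j(x)^{-1/2}\sum_{i=0}^n\tau^i\Theta_i(x)+O(\tau^{n/2+1}),
\]
where $\Theta_0=1$, and
\[
\Theta_i(x)=-\int_0^1s^{i-1}(\tilde P\Theta_{i-1})(sx)\,ds,\qquad\tilde P:=j^{1/2}P_\eps j^{-1/2}.
\]

Say that a function has \emph{weight} at most $w$ if its Taylor coefficients of order $q$ at zero lie in $\cF^{w+2q}$, for all $q$. Weights add under products, and a derivative raises the weight by at most $2$. The connection form lies in $\cF^2$ and vanishes at $x=0$, so it has weight at most $0$. Hence $\tilde P$ equals $-\sum\partial_{x_a}^2+E_\eps(m)$, up to terms that raise the weight by at most $2$. By induction, $\Theta_i$ has weight at most $4i$, and
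\begin{equation}\label{eq Theta}
\Theta_i-(-E_\eps(m))^i/i!\quad\text{has weight at most }4i-2 .
\end{equation}

\emph{Step 3: cancellation.} Identify the fibres at $m$ and $p$ by parallel transport for $\nabla^\eps$ along $s\mapsto\exp_p(sy)$. Parallel transport from $m$ to $m'$, followed by $g\,\Xi_{-l-r}$, then takes the form $\Sigma e^{\beta(y,r)}$. Here
\[
\Sigma=\Bigwedge(T_p\gamma_l)^*\otimes\rho_l(p).
\]
Because $F$ is flat, $\beta$ is a smooth function with values in $\cF^2$, and $\beta(0,0)=0$. So $e^\beta$ has weight at most $0$ as a function of $(y,r)$. The coordinate $x$ of $m'$ is $O(|(y,r)|)$, so the weight bounds for $\Theta_i$ also hold in the variables $(y,r)$, and $E_\eps(m)$ may be replaced by $E_\eps(p)$ in \eqref{eq Theta}.

The map $\Sigma$ is the identity on $\Bigwedge T_p^*M_l$. So $\str(\Sigma w)=0$ for $w\in\cF^{2k+1}$. For $w\in\cF^{2k+2}$,
\begin{equation}\label{eq str}
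\str(\Sigma w)=\det(1-T_p\gamma_l|_{\nu_p})\tr(\rho_l(p))\str_l(w),
\end{equation}
where $\str_l(w)$ is the supertrace on $\Bigwedge T_p^*M_l$ of the component of $w$ of degree $2k+2$ in the variables tangent to $M_l$.

Up to $O(\tau^{n/2+1})$, the product of \eqref{eq integrand} and the volume density in the coordinates $(p,y)$ is $(4\pi\tau)^{-n/2}e^{-d(m',m)^2/4\tau}$ times
\[
a(\tau,y,r)=\tilde j(y,r)\str\Bigl(\Sigma Ne^{\beta}\sum_{i=0}^n\tau^i\Theta_i\Bigr),
\]
for a smooth scalar function $\tilde j$ with $\tilde j(0,0)=1$. As $N\in\cF^2$, a Taylor coefficient of $a$ of order $i$ in $\tau$ and order $q$ in $(y,r)$ is of the form $\str(\Sigma w)$, with $w\in\cF^{2+4i+2q}$. So it vanishes unless $2i+q\geq k$.

Substitute $(y,r)=\sqrt\tau(y',x)$, where now $x\in\R$. The leading power of $\tau$ in the integral is
\[
\tau^{-n/2}\,\tau^{(n-k-1)/2}\,\tau^{k/2}=\tau^{-1/2}.
\]
Expand $a$ and, using \eqref{eq dist}, the Gaussian to one further order in $\sqrt\tau$. If $r_0$ and the tubular neighbourhood are small enough, then the remainder is at most $C\sqrt\tau\,e^{-c(|y'|^2+x^2)}$. Integrating over $y'$ and $p$ gives \eqref{eq local}.

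\emph{Step 4: the leading term.} Let $\eps=0$. Only the terms with $2i+q=k$ contribute to $\kappa_0$. So we need only the linear part of $\beta$, and may compute in the even part of the associated graded algebra, which is commutative. The connection $\nabla^0$ is invariant under $\gamma_l$. So $e^{\beta(y,0)}$ is its holonomy around a triangle with sides $O(|y|)$, and $\beta(y,0)=O(|y|^2)$. By Lemma \ref{lem Weitz}, $\beta(0,r)=rJ/2$.

The Gaussian integral over $y'$ equals $(4\pi)^{(n-k-1)/2}$ divided by the positive determinant in \eqref{eq str}. Hence, by \eqref{eq Theta},
\[
\kappa_0(x,0)=e^{-x^2/4}\int_{M_l}(4\pi)^{-(k+1)/2}\chi_Z\tr(\rho_l)\str_l\bigl(Ne^{xJ/2-J^2/4-\cR}\bigr)\,dp .
\]
As $\int_\R e^{-x^2/4+xJ/2}\,dx=\sqrt{4\pi}\,e^{J^2/4}$, the terms involving $J$ cancel after integration over $x$. The operator $\cR$ involves neither $\alpha$ nor $\iota$. So these must come from the term $\alpha\iota$ in $N$, which has supertrace $-1$ on $\Bigwedge(\R\alpha)$. Since $M_l$ is totally geodesic, the tangential part of $\cR$ is the Weitzenb\"ock term $\cR_l$ of the local quotient of $M_l$. We find that
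\[
\int_\R\kappa_0(x,0)\,dx=-\int_{M_l}\chi_Z\tr(\rho_l)\,(4\pi)^{-k/2}\str_{\bigwedge H_l^*}\Bigl(\frac{(-\cR_l)^{k/2}}{(k/2)!}\Bigr)\,dp .
\]
By Patodi's formula for the Euler form (see \cite{Patodi71}, or Section 4.1 of \cite{BGV}), this is $-c_l$.
\end{proof}

Proposition \ref{prop local} and \eqref{eq crude} imply that, uniformly in $\eps$,
\begin{equation}\label{eq L1}
\int_A|K_{\tau,\eps}(s)|\,ds\leq Ce^{C\tau}\qquad(\tau>0),
\end{equation}
and that for $\tau\leq1$ and $\psi\in C^1([l-r_0,l+r_0])$,
\begin{equation}\label{eq weak}
\int_{l-r_0}^{l+r_0}\psi(s)K_{\tau,\eps}(s)\,ds=-c_l\psi(l)+O\bigl((\eps+\sqrt\tau)\|\psi\|_{C^1}\bigr).
\end{equation}

\begin{remark}
By \eqref{eq weak}, the regularised trace $K_{\tau,\eps}$ tends to $-\sum_lc_l\delta_l$ as $(\tau,\eps)\to(0,0)$. If $\xi$ is $g$-nondegenerate, then away from zero this limit is the flat $g$-trace in \eqref{eq HS}. So with this regularisation, \eqref{eq HS} holds for the flow of $X$ without any nondegeneracy condition.
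\end{remark}

\subsection{Proof of Theorem \ref{thm det}}

Define
\begin{equation}\label{eq T0}
\cT_0(t):=-\sum_{l\in\Lambda}c_l\,q_t(l).
\end{equation}

\begin{lemma}\label{lem limit}
For all $t>0$, we have $\lim_{\eps\downarrow0}\cT_\eps(t)=\cT_0(t)$. Uniformly in $0<\eps\leq1/2$,
\begin{align}
\cT_\eps(t)&=a(\eps)t^{-1/2}+O(t^{1/2})&&(t\leq1),\label{eq small t}\\
|\cT_\eps(t)|&\leq Ce^{C\eps^2t}&&(t\geq1),\label{eq large t}
\end{align}
where $\lim_{\eps\downarrow0}a(\eps)=-c_0/\sqrt{4\pi}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq T K}, \eqref{eq weak} and the last claim in Proposition \ref{prop local}. The bound \eqref{eq large t} follows from \eqref{eq T K} and \eqref{eq L1}.

Let $t\leq1$. By \eqref{eq L1}, the region $|s|\geq r_0$ contributes $O(e^{-c/t})$ to \eqref{eq T K}. If $0\notin\Lambda$, then so does the region $|s|\leq r_0$, for small $r_0$. If $0\in\Lambda$, insert \eqref{eq local}, and use the equality $q_{t-\tau}(\sqrt\tau x)=t^{-1/2}q_{1-\eps^2}(\eps x)$. This gives
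\[
\cT_\eps(t)=t^{-1/2}\int_\R q_{1-\eps^2}(\eps x)\kappa_0(x,\eps)\,dx+\eps\int_\R q_{1-\eps^2}(\eps x)\kappa_1(x,\eps)\,dx+O(t^{1/2}).
\]
The second term does not depend on $t$, so it is zero by \eqref{eq odd}. The first integral tends to $-c_0/\sqrt{4\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm det}]
Let $\sigma>0$. By \eqref{eq large t}, the integral defining $T_g^\eps(\nabla^F,\sigma)$ converges if $C\eps^2\leq\sigma^2/2$. By \eqref{eq reg}, Lemma \ref{lem limit} and dominated convergence,
\[
\lim_{\eps\downarrow0}2\log T_g^\eps(\nabla^F,\sigma)=-\Reg\int_0^\infty e^{-\sigma^2t}\cT_0(t)\frac{dt}{t}.
\]
Now $\Reg\int_0^\infty e^{-\sigma^2t}q_t(l)\,dt/t$ equals $e^{-\sigma|l|}/|l|$ if $l\neq0$. If $l=0$, it equals $\Gamma(-1/2)\sigma/\sqrt{4\pi}=-\sigma$. Hence
\begin{equation}\label{eq T0 R}
-\Reg\int_0^\infty e^{-\sigma^2t}\cT_0(t)\frac{dt}{t}=\log\RX(\sigma)-c_0\sigma .
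\end{equation}
The last claim in the theorem is part of Proposition \ref{prop Ruelle}.
\end{proof}

\section{Large time behaviour}

We now have to interchange the limits $\eps\downarrow0$ and $\sigma\downarrow0$, and to remove the dependence on the metric.

\subsection{Two reductions}

\begin{lemma}\label{lem reduce}
Suppose that $\mu=0$, that the integrals $\int_1^\infty\cT_\eps(t)\,dt/t$ converge for small $\eps$, and that they tend to $\int_1^\infty\cT_0(t)\,dt/t$ as $\eps\downarrow0$. Then
\[
\lim_{\eps\downarrow0}2\log T_g^\eps(\nabla^F,0)=\log\RX(0).
\]
\end{lemma}
\begin{proof}
If $A=\R$, then $\cT_0(t)=O(t^{-1/2})$. If $A=\R/\Z$, then by Poisson summation,
\begin{equation}\label{eq Poisson0}
\cT_0(t)=-\sum_{\lambda\in\theta+2\pi\Z}e^{-t\lambda^2}\sum_{l\in\Lambda\cap(0,1]}c_le^{-i\lambda l}.
\end{equation}
The term with $\lambda=0$, if present, is $-\mu=0$. So $\cT_0$ decays exponentially. In both cases we can let $\sigma\downarrow0$ in \eqref{eq T0 R}. The claim then follows from \eqref{eq reg} and \eqref{eq small t}.
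\end{proof}

If $A=\R/\Z$, then the counterpart of \eqref{eq Poisson0} for $\eps>0$ is
\begin{equation}\label{eq Poisson}
\cT_\eps(t)=\sum_{\lambda\in\theta+2\pi\Z}e^{-(t-\tau)\lambda^2}\int_0^1e^{-i\lambda s}K_{\tau,\eps}(s)\,ds\qquad(\tau=\eps^2t).
\end{equation}

Next, consider a smooth path of metrics, parametrised by $\kappa\in[0,1]$, with Hodge operators $*_\kappa$ and Laplacians $\Delta^\kappa$. The Ray--Singer variation formula (see \cite{RS71}, and Section 4 of \cite{HS22} for the $g$-trace) is
\begin{equation}\label{eq var}
\partial_\kappa\Tr_g\bigl((-1)^NNe^{-t\Delta^\kappa}\bigr)=t\,\partial_t\Tr_g\bigl((-1)^NV_\kappa e^{-t\Delta^\kappa}\bigr),
\end{equation}
where $V_\kappa$ is $*_\kappa^{-1}\partial_\kappa*_\kappa$ up to a sign. Its proof uses only Duhamel's formula and the trace property for products of heat operators and differential operators. These apply because the kernels involved have Gaussian decay and $g$ is admissible.

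\begin{lemma}\label{lem metric}
Suppose that $\int_0^1\Tr_g\bigl((-1)^NV_\kappa e^{-t\Delta^\kappa}\bigr)\,d\kappa\to0$ as $t\to\infty$. Then $\log T_g(\nabla^F,0)$ converges at one end of the path if and only if it converges at the other, and the two values are equal.
\end{lemma}
\begin{proof}
Truncate the integral in \eqref{eq def T} at $t=R$, and integrate \eqref{eq var} by parts. As \eqref{eq odd} has no constant term, the derivative of the truncated integral with respect to $\kappa$ is $\Tr_g((-1)^NV_\kappa e^{-R\Delta^\kappa})$. Integrate over $\kappa$ and let $R\to\infty$.
\end{proof}

\subsection{Noncompact conjugacy classes}

\begin{proof}[Proof of Theorem \ref{thm noncpt}]
In all three cases, $\mu=D_g(\varphi)=0$. So by Proposition \ref{prop Ruelle}, it is enough to prove the claims for $\RX$. The operator $\calL$ has trivial $L^2$-kernel. Indeed, a nonzero form invariant under a proper action by $\R$ is not square integrable, and in cases (b) and (c) we have $-\calL^2\geq c$. So $\Delta_\eps$ is injective by \eqref{eq Delta}. The $L^2$-kernel of the Laplacian is reduced $L^2$-cohomology, so it is trivial for every metric.

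(a) Along the path $h_\eps$, the endomorphism $V$ is a linear combination of $1$ and $N_H$. Since $\omega=0$, the odd involution $\alpha+\iota$ commutes with $V$, $\Delta_\eps$ and $g$. So the right hand side of \eqref{eq var} is zero, and $\cT_\eps$ does not depend on $\eps$. By Lemma \ref{lem limit}, it equals $\cT_0$. Now apply Lemma \ref{lem reduce}.

(b) Now $\theta\neq0$. By \eqref{eq L1} and \eqref{eq Poisson}, we have $|\cT_\eps(t)|\leq Ce^{-ct+C\eps^2t}$ for $t\geq1$. So there is an $\eps_0>0$ such that $\cT_\eps$ decays exponentially, uniformly in $\eps\leq\eps_0$. By dominated convergence, Lemma \ref{lem reduce} applies. The same argument, with \eqref{eq crude} in place of \eqref{eq L1}, shows that $\Tr_g((-1)^NVe^{-t\Delta_\eps})$ decays exponentially, locally uniformly in $\eps\in(0,\eps_0]$. By Lemma \ref{lem metric}, the torsion does not depend on $\eps\in(0,\eps_0]$. So it equals its limit.

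(c) By part (b), it is enough to verify the condition of Lemma \ref{lem metric} for any path of metrics. The operator $k=\iota\calL^{-1}$ is bounded, uniformly along the path, and $[d,k]=1$. Hence, for every metric on the path and every form $w$ in the domain of its Laplacian,
\begin{equation}\label{eq contraction}
\|w\|^2=\langle kw,d^*w\rangle+\langle k\,dw,w\rangle\leq\|k\|\,\|w\|\bigl(\|dw\|+\|d^*w\|\bigr).
\end{equation}
So $\Delta^\kappa\geq c$. Writing $e^{-t\Delta^\kappa}=e^{-\Delta^\kappa/2}e^{-(t-1)\Delta^\kappa}e^{-\Delta^\kappa/2}$, we see that the heat kernel is at most $Ce^{-ct}$ for $t\geq1$. A weighted geometric mean of this bound and \eqref{eq Gauss} has the form $Ce^{-ct}e^{-c\,d(m,m')^2/t}$. By subexponential growth,
\[
\int_M\chi_Z(m)e^{-c\,d(m,gm)^2/t}\,dm=O(e^{\eta t})
\]
for all $\eta>0$. So the traces in Lemma \ref{lem metric} decay exponentially.
\end{proof}

\subsection{Invariant forms}

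For the rest of this section, $G/Z$ is compact. Let $\Tr^Z(T):=\Tr(\chi_Z^{1/2}T\chi_Z^{1/2})$ be the von Neumann trace on $Z$-equivariant operators. It is faithful, normal and semifinite, and on $G$-equivariant operators it is a multiple of $\Tr_e$. The unitary operator $g$ is $Z$-equivariant, and $\Tr_g(T)=\Tr^Z(gT)$. So for $T\geq0$ and bounded $V$,
\begin{equation}\label{eq dominate}
|\Tr_g(VT)|\leq\|V\|\Tr^Z(T).
\end{equation}

Suppose in this subsection that $A=\R/\Z$ and $\theta=0$. The space $\calH:=\ker(\calL)$ of invariant $L^2$-forms equals $\cK\oplus\alpha\cK$, where $\cK:=\calH\cap\ker(\iota)$. In this decomposition,
\[
b_\eps=\begin{pmatrix}d_H&\eps\omega\\0&-d_H\end{pmatrix}.
\]
On $\cK$, we have $d_H^2=0$, and the bounded operator $\omega$ commutes with $d_H$. So $(\calH,b_\eps)$ is a Hilbert complex, whose domain does not depend on $\eps$. Its Laplacian is $B_\eps|_\calH=P_\eps|_\calH$, and $b_1=d$ on $\calH$.

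\begin{lemma}\label{lem invariant}
Suppose that \eqref{eq det class} holds for some metric. Then $B_0$ is injective on $\calH$, and the function
\[
\tau\mapsto\sup_{0\leq\eps\leq1}\Tr^Z\bigl(e^{-\tau B_\eps}|_\calH\bigr)
\]
is integrable over $[1,\infty)$ with respect to $d\tau/\tau$.
\end{lemma}
\begin{proof}
For a bounded, $Z$-equivariant operator $T$, let $\rk(T)$ be the trace of the projection onto the closure of its range. This is subadditive, does not increase under composition with bounded equivariant operators, and does not depend on the metric. A \emph{parametrix} for a complex with differential $b$ will mean a pair $(k,E)$ of bounded, $Z$-equivariant operators such that $k$ preserves the domain of $b$, and $bk+kb=1-E$ on this domain.

Let $\cN(a)$ be the trace $\Tr^Z$ of the spectral projection of $\Delta_F$ for $[0,a^2]$, for the given metric. Let $\cN_\eps(a)$ be the same for $B_\eps|_\calH$. Since $\cN(t^{-1/2})\leq e\Tr^Z(e^{-t\Delta_F})$, condition \eqref{eq det class} gives $\int_0^1\cN(a)\,da/a<\infty$. We claim that
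\begin{equation}\label{eq density}
\cN_\eps(ca^{2n+2})\leq C\,\cN(a)\qquad(0<a\leq1,\ 0\leq\eps\leq1).
\end{equation}

Let $E$ be the spectral projection in the definition of $\cN(a)$, and $k=d^*\Delta_F^{-1}(1-E)$. Compress these operators to $\calH$ by the projection $\int_0^1U_s\,ds$, which commutes with $d$. We obtain a parametrix $(k,E)$ for $b_1$, with $\|k\|\leq C/a$ and $\rk(E)\leq\cN(a)$. Write $k=(k_{ij})$ as a matrix, and write $\equiv$ for equality up to bounded operators of rank at most $C\cN(a)$. Then
\[
d_Hk_{11}+k_{11}d_H\equiv1-\omega k_{21},\qquad d_Hk_{21}\equiv k_{21}d_H .
\]
Set $k':=\sum_{j=0}^n\omega^jk_{11}k_{21}^j$. As $\omega^{n+1}=0$,
\[
d_Hk'+k'd_H\equiv\sum_{j=0}^n\omega^j(1-\omega k_{21})k_{21}^j=1 .
\]
It follows that $d_Hk'\omega k'-k'\omega k'd_H\equiv\omega k'-k'\omega$. Therefore
\[
k'':=\begin{pmatrix}k'&\eps k'\omega k'\\0&-k'\end{pmatrix}
\]
is part of a parametrix $(k'',E'')$ for $b_\eps$, with $\|k''\|\leq Ca^{-2n-2}$ and $\rk(E'')\leq C\cN(a)$. The inequality \eqref{eq contraction}, with $k''$ and $b_\eps$ in place of $k$ and $d$, holds for $w\in\ker(E'')$. So $E''$ is injective on the spectral subspace of $B_\eps|_\calH$ for $[0,(3\|k''\|)^{-2}]$. This proves \eqref{eq density}.

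Letting $a\downarrow0$ shows that $B_0$ is injective on $\calH$. For $\tau\geq1$,
\[
\Tr^Z\bigl(e^{-\tau B_\eps}|_\calH\bigr)\leq\cN_\eps(\tau^{-1/4})+e^{-(\tau-1)/\sqrt\tau}\Tr^Z(e^{-P_\eps}).
\]
The left hand side and the last trace are bounded uniformly in $\eps$. By \eqref{eq density}, the first term on the right is at most $C\cN(C\tau^{-1/(8n+8)})$ for large $\tau$, which is integrable.
\end{proof}

\subsection{Compact conjugacy classes}

\begin{proof}[Proof of Theorem \ref{thm cpt}]
We first verify the conditions of Lemma \ref{lem reduce}, and that the Laplacian is injective. We keep writing $\tau=\eps^2t$, with $\eps\leq1/2$.

Suppose that $A=\R$. The Laplacian is injective as in the proof of Theorem \ref{thm noncpt}. We claim that $|\cT_\eps(t)|\leq Ct^{-1/2}$ for $t\geq1$, uniformly in $\eps$. If $\tau\leq1$, this follows from \eqref{eq T K} and \eqref{eq L1}. If $\tau\geq1$, then $t\geq4$, and since $B_\eps\geq0$,
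\[
e^{-t\Delta_\eps}=e^{t\calL^2}e^{-\tau B_\eps}\leq e^{(t-1)\calL^2}e^{-P_\eps}.
\]
So by \eqref{eq dominate},
\[
|\cT_\eps(t)|\leq n\int_\R q_{t-1}(s)\bigl|\Tr^Z(U_se^{-P_\eps})\bigr|\,ds\leq Ct^{-1/2}.
\]
In the last step we used \eqref{eq crude} for the identity element of the group $Z$, which is admissible by Lemma \ref{lem adm}(a). By dominated convergence, Lemma \ref{lem reduce} applies.

Suppose that $A=\R/\Z$. The Laplacian is injective by \eqref{eq det class}. The integrals in \eqref{eq Poisson} are bounded uniformly in $\lambda$, $\tau$ and $\eps$: for $\tau\leq1$ by \eqref{eq L1}, and for $\tau\geq1$ by \eqref{eq dominate}. So the sum of the terms with $\lambda\neq0$ is $O(e^{-ct})$ for $t\geq1$, uniformly in $\eps$. By Proposition \ref{prop local} and \eqref{eq weak}, each of these terms converges to the corresponding term in \eqref{eq Poisson0}. If $\theta\neq0$, this is all we need.

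If $\theta=0$, it remains to consider the term
\[
\calS_\eps(\tau):=\int_0^1K_{\tau,\eps}(s)\,ds=\Tr_g\bigl((-1)^NNe^{-\tau B_\eps}|_\calH\bigr).
\]
We have to show that $\mu=0$ and that $\int_{\eps^2}^\infty\calS_\eps(\tau)\,d\tau/\tau\to0$. The operator $B_0$ acts in the same way on $\cK$ and on $\alpha\cK$. Hence
\[
\calS_0(\tau)=-\Tr_g\bigl((-1)^Ne^{-\tau B_0}|_\cK\bigr).
\]
By Lemma \ref{lem invariant}, the sign of $d_H+d_H^*$ is an odd unitary operator on $\cK$. It commutes with $Z$ and $B_0$, so $\calS_0=0$. On the other hand, by \eqref{eq weak},
\[
\calS_\eps(\tau)=-\mu+O(\eps+\sqrt\tau)\qquad(\tau\leq1).
\]
So $\mu=0$, and $|\calS_\eps(\tau)|\leq C\sqrt\tau$ for $\eps^2\leq\tau\leq1$. For $\tau\geq1$, the bound \eqref{eq dominate} and Lemma \ref{lem invariant} give an integrable majorant. For fixed $\tau$, the heat kernel of $P_\eps$ depends continuously on $\eps$, so $\calS_\eps(\tau)\to\calS_0(\tau)=0$. The claim follows by dominated convergence.

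So in both cases, $2\log T_g^\eps(\nabla^F,0)\to\log\RX(0)$. Along any path of metrics, $\Tr^Z(e^{-t\Delta^\kappa})$ is bounded for $t\geq1$, and decreases to zero because $\Delta^\kappa$ is injective. By \eqref{eq dominate} and dominated convergence, the condition of Lemma \ref{lem metric} holds. Hence $T_g(\nabla^F)$ converges for every metric, does not depend on the metric, and satisfies $2\log T_g(\nabla^F)=\log\RX(0)$. As $\mu=0$, the claims about $\varphi$ follow from Proposition \ref{prop Ruelle}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor iso}]
In case (a), the central subgroup acts properly, hence freely. Its generator is a Killing symmetry with $A=\R$ that commutes with every equivariant flow.

In case (b), we apply Remark \ref{rem torus} to $u$. If $\varphi$ acts properly, we take $X=u$. Otherwise, there are vector fields $X'$ converging uniformly to $u$, with multiples $X=qX'$ that are Killing symmetries with $A=\R/\Z$. By Theorem \ref{thm cpt}, the number $D_g(\varphi)$ is the same for all of these.

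On the $g$-periodic flow curves, $u=f'X'$, where $f'=qf$ tends to $1$ uniformly. Since $\mu=0$, Lemma \ref{lem PH} allows us to replace $\log|f|$ by $\log|f'|$ in \eqref{eq defect}. A $g$-periodic flow curve whose stabiliser in $A$ has order $j$ lies in $C_l$ for $j$ values of $l\in(0,1]$, and has length $1/j$ for $|\alpha|$. So $\sum_{l\in\Lambda\cap(0,1]}\int_{C_l}\chi_Z|\alpha|$ is the sum of the time averages of $\chi_Z$ over these curves, and does not depend on $X$. Hence $|D_g(\varphi)|\leq C\sup\bigl|\log|f'|\bigr|\to0$.
\end{proof}

\section{Flows without symmetry, and examples}

\subsection{Proof of Theorem \ref{thm open}}

We use Fuller's theorem \cite{Fuller67} in the following form. Consider a smooth family of vector fields without zeroes on $Q$, parametrised by $\kappa\in[0,1]$. Let $Y$ be a compact, relatively open subset of the set of triples $(x,t,\kappa)$ for which $x$ is periodic with period $t>0$ for the field with parameter $\kappa$. Suppose that the periodic orbits in $Y$ are nondegenerate for $\kappa=0$ and $\kappa=1$. Then the sum of $\sgn\det(1-P_\gamma)/m_\gamma$ over these orbits is the same for $\kappa=0$ and $\kappa=1$. Here $m_\gamma$ is $t$ divided by the primitive period.

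\begin{proof}[Proof of Theorem \ref{thm open}]
The element $g$ is admissible by Lemma \ref{lem adm}(c). Because $G$ acts freely, \eqref{eq def R} is the sum of
\begin{equation}\label{eq Fuller}
e^{-\sigma|t|}\,\frac{\sgn\det(1-P_\gamma)}{m_\gamma}\tr(\rho_g(\gamma))
\end{equation}
over the periodic orbits $\gamma$ in $Q$, with periods $t\neq0$, whose lifts to $M$ close up under a conjugate of $g$. For negative $t$ we view these as orbits of $-u$. The periods are bounded by assumption, and bounded away from zero since $Q$ is compact. By nondegeneracy the sum is finite, so $\log\Ru$ is entire.

Choose a circle-invariant metric on $Q$, and a circle-invariant function $\phi$ whose critical set is a finite union of nondegenerate critical orbits \cite{Wasserman69}. For $\kappa\in(0,1]$, the field $X+\kappa\operatorname{grad}\phi$ has no zeroes and commutes with $X$. The function $\phi$ increases along its noncritical flow curves. So its periodic orbits are the critical orbits, on which it equals $X$, and its set $L_g$ lies in the finite set $\Lambda$. Its Poincar\'e maps are products of an orthogonal map and a commuting map $e^{t\kappa\operatorname{Hess}\phi}$, so they have no eigenvalues of modulus $1$. Let $\varphi'$ be the lift to $M$ of its flow for $\kappa=1$. By Proposition \ref{prop Ruelle}, $\log R^g_{\varphi',\nabla^F}(0)=\log\RX(0)$.

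The generators of $\varphi$ and $\varphi'$ are joined by a path along which the sets $L_g$ are uniformly bounded. Hence only finitely many free homotopy classes of loops in $Q$ occur in \eqref{eq Fuller} along this path. For each class and each sign of $t$, the periodic orbits form a compact, relatively open set, on which $\tr(\rho_g(\gamma))$ is constant. Fuller's theorem now gives
\[
\log\Ru(0)=\log R^g_{\varphi',\nabla^F}(0)=\log\RX(0).
\]
The two formulas for this number follow from Theorems \ref{thm det} and \ref{thm cpt}.

Finally, let $\vartheta$ be as in the statement, and suppose that the conjugacy class of $g$ is finite. Every convex combination of $u$ and $X$ increases $\vartheta$ at rate at least $c$, so it has no zeroes. If its flow at time $t$ maps $m$ to $gm$, then
\[
c|t|\leq|\vartheta(gm)-\vartheta(m)|\leq C\,d(m,gm).
\]
The right hand side is bounded, because $Z\backslash M$ is compact.
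\end{proof}

\subsection{Examples}\label{sec ex}

In these examples, $F$ is the trivial line bundle with the trivial connection and action, and discrete groups carry the counting measure.

\begin{example}
Let $Q$ be the unit tangent bundle of a closed, oriented hyperbolic surface $\Sigma$, with Euler characteristic $\Eul(\Sigma)$. Let $M$ be the universal cover of $Q$, and let $X$ generate rotation of the fibres. Use upper half-plane coordinates $x+iy$ on the hyperbolic plane, and let $\vartheta\in\R$ be the angle of a unit vector. The Levi-Civita connection form is $\eta=d\vartheta+dx/y$. If $\bar u$ is the projection of $u$ to the surface, then $u(\vartheta)\geq\eta(u)-|\bar u|$.

Let $g=z^j$, for $j\neq0$. Then $\Lambda=\{j\}$ and $c_j=\Eul(\Sigma)$. By Theorem \ref{thm open}, every $g$-nondegenerate flow on $Q$ with $\eta(u)>|\bar u|$ satisfies
\[
\Ru(0)=T_g(\nabla^F)^2=e^{\Eul(\Sigma)/|j|}.
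\]
The condition $\eta(u)>|\bar u|$ is open in the $C^0$-topology. These flows are not suspensions, since $Q$ does not fibre over the circle.

The geodesic flow has no $g$-periodic flow curves, so its $\zeta$-function is $1$, and \eqref{eq Fried} fails for it. Hence the existence of a Killing symmetry does not suffice without some condition that relates it to the flow.
\end{example}

\begin{example}
Let $G=\Z^2$ act on $M=\R^2\times\R/\Z$ by translations of the first factor. Let $X$ generate the second factor, and let $g=e$. Then \eqref{eq det class} holds, and all $c_l$ are zero. So $T_e(\nabla^F)=1$. Let $\phi$ be a Morse function and $f$ a positive function on $\R^2/\Z^2$, and let $u=\operatorname{grad}\phi+fX$. The flow of $u$ is $e$-nondegenerate and commutes with $X$, and
\[
D_e(\varphi)=2\sum_{d\phi(b)=0}(-1)^{\operatorname{index}(b)}\log f(b).
\]
This takes every real value as $f$ varies. So the defect in Theorem \ref{thm cpt} cannot be omitted.
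\end{example}

\begin{example}
On the same manifold, let $G=\Z^2\rtimes\{\pm1\}$ act on the first factor, and let $g=-1$. Then \eqref{eq det class} still holds, and $\xi$ is $g$-nondegenerate. Now $Z=\{\pm1\}$, the sets $M_l$ equal $\{0\}\times\R/\Z$ for $l\in\Z$, and $c_l=1/2$. So
\[
R^g_{\xi,\nabla^F}(\sigma)=(1-e^{-\sigma})^{-1}
\]
has a pole at zero, although the $L^2$-kernel of the Laplacian is trivial. Therefore compactness of $G/Z$ cannot be omitted from Theorem \ref{thm cpt} when $A=\R/\Z$, and the condition on $\hol$ cannot be omitted from Theorem \ref{thm noncpt}, even for conjugacy classes of polynomial growth.
\end{example}

\end{document}
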